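\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PG}{\mathcal{P}}
\newcommand{\DPG}{\vec{\mathcal{P}}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{Weights in power graphs and a short reconstruction of directed power graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bubboloni and Pinzauti proved that the directed power graph of a finite group can be reconstructed from the undirected one. We give a short, self-contained proof. After choosing a star vertex to serve as the identity, we attach to each vertex a weight, computed from the number of its closed twins and the parity of its degree. The weights orient all the edges between non-twins, and the orders of the elements are then found by counting. The twin classes are never divided into types, and no group needs separate treatment. The same proof applies to finite power-associative loops.
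\end{abstract}

\section{Introduction}

Directed power graphs go back to Kelarev and Quinn \cite{KQ}, and undirected ones to Chakrabarty, Ghosh and Sen \cite{CGS}. For a finite group $G$, the \emph{directed power graph} $\DPG(G)$ has the elements of $G$ as vertices, with an arc $(x,y)$ whenever $y\neq x$ is a power of $x$. Forgetting the directions gives the \emph{power graph} $\PG(G)$. A graph of this form, given without the group, is simply called a power graph.

Cameron \cite[Theorem 2]{Cam10} stated that $\PG(G)$ determines $\DPG(G)$ up to isomorphism, and later asked for a simple algorithm passing from the first to the second \cite[Question 2]{Cam22}. Bubboloni and Pinzauti \cite{BP} repaired a gap in his proof and answered the question. Their main theorem can be stated as follows.

\begin{main}
There is an explicit procedure which, given only a power graph $\Gamma$, produces a digraph isomorphic to $\DPG(G)$ for every finite group $G$ with $\Gamma=\PG(G)$.
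\end{main}

The proof in \cite{BP}, like Cameron's, studies the classes of vertices with a common closed neighbourhood. It first sets aside the groups in which a non-identity element is joined to all the others, using their classification. It then decides whether each class is \emph{plain} (all its elements have the same order) or \emph{compound}, and finally orients the edges. Deciding the type is the hard step. It requires a closure operator, a study of the \emph{critical} classes on which the natural numerical test fails, and a lemma of Feng, Ma and Wang \cite[Lemma 3.5]{FMW}. Zahirovi\'c's extension of Cameron's theorem to many infinite groups \cite{Z} also divides the classes into types. A different reconstruction, due to Das, Ghosh and Kumar \cite{DGK}, locates the maximal cyclic subgroups and then passes through a sequence of graph reductions.

We orient the edges between classes first, and this makes the types unnecessary. The orientation comes from a weight on the vertices, and the inequality behind it is a geometric sum: $\phi(2n)$ at least doubles at each step of a chain of divisors. Once we know which classes lie below a given class, we know the cyclic subgroup that the class generates. The class consists of the elements of largest order in that subgroup, so its size tells us their orders.

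Several ingredients come from earlier work. The use of twin classes and of totients, and the argument of Lemma \ref{convex}, go back to Cameron \cite{Cam10}; see also \cite{BP,Z}. The final relabelling inside the classes is as in \cite{BP}. The closest precursor of our Proposition \ref{weights} is \cite[Lemma 3.5]{FMW}. That lemma shows, by cases on the types, that the sizes of the classes not containing the identity increase weakly along inclusions of cyclic subgroups, and it describes the ties. Our weight has no ties on edges between classes, because the parity of the degree does the work of Cameron's search for an adjacent involution. We assume none of these results. Only elementary properties of cyclic groups and of $\phi$ are used.

\section{Notation and basic facts}

All groups and graphs are finite. We write $o(x)$ for the order of a group element and $\phi$ for Euler's function.

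In a graph $\Gamma=(V,E)$, the closed neighbourhood $N[x]$ consists of $x$ and the vertices joined to $x$. If $N[x]=V$, then $x$ is a \emph{star vertex}. If $N[x]=N[y]$, then $x$ and $y$ are \emph{twins}. Being twins is an equivalence relation, whose classes are the \emph{$\mathtt{N}$-classes} $[x]_{\mathtt{N}}$. Distinct twins are joined, and any two star vertices are twins.

\begin{lemma}\label{aut}
A permutation $\psi$ of $V$ that sends each vertex to a twin of it is an automorphism of $\Gamma$.
\end{lemma}

\begin{proof}
For $x,y\in V$ we have
\[
y\in N[x]\iff y\in N[\psi(x)]\iff \psi(x)\in N[y]\iff \psi(x)\in N[\psi(y)].\qedhere
\]
\end{proof}

\begin{lemma}\label{phi}
For every positive integer $n$ we have $\phi(2n)=\gcd(2,n)\,\phi(n)$. If $m$ is a proper divisor of $n$, then $\phi(2n)\geq 2\phi(2m)$.
\end{lemma}

\begin{proof}
For a prime $p$, the ratio $\phi(pk)/\phi(k)$ is $p$ if $p\mid k$, and $p-1$ otherwise. The case $p=2$ gives the first claim. When $k$ is even, the ratio is at least $2$ for every $p$. The second claim follows by going from $2m$ to $2n$ one prime at a time.
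\end{proof}

\section{Preliminary results on power graphs}

Let $G$ be a group. In $\PG(G)$ we have $y\in N[x]$ exactly when one of $\gen{x}$ and $\gen{y}$ contains the other. Hence $1$ is a star vertex, the generators of $\gen{x}$ are twins of $x$, and of two joined elements one has order dividing that of the other. Moreover,
\begin{equation}\label{down}
\gen{x}=\{y\in N[x]: o(y)\leq o(x)\}.
\end{equation}
In particular, $(x,y)$ is an arc of $\DPG(G)$ if and only if $x$ and $y$ are joined and $o(y)\leq o(x)$. So our task is to recover the orders of the vertices.

\begin{lemma}\label{parity}
If $x\in G\setminus\{1\}$, then $|N[x]|\equiv o(x)\pmod 2$.
\end{lemma}

\begin{proof}
The set $N[x]\setminus\gen{x}$ consists of the elements $z$ with $\gen{z}>\gen{x}$. These have order greater than $2$, so they fall into pairs $\{z,z^{-1}\}$.
\end{proof}

\begin{lemma}\label{convex}
Let $1\neq\gen{x}\leq\gen{y}\leq\gen{z}$. If $x$ and $z$ are twins, then so are $x$ and $y$.
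\end{lemma}

\begin{proof}
We may assume that $\gen{x}\neq\gen{z}$, so that $a=o(x)$ and $b=o(z)/a$ both exceed $1$. Let $p\mid a$ and $q\mid b$ be primes. The group $\gen{z}$ has an element of order $aq/p$, and this element lies in $N[z]=N[x]$. So one of $a$ and $aq/p$ divides the other, which forces $p=q$. As $p$ and $q$ were arbitrary, $o(z)$ is a prime power, and the subgroups of $\gen{z}$ form a chain.

It follows that $N[t]\subseteq N[s]$ whenever $\gen{s}\leq\gen{t}\leq\gen{z}$. Indeed, for $u\in N[t]$, either $\gen{u}$ contains $\gen{t}$, and hence $\gen{s}$, or $\gen{u}$ and $\gen{s}$ both belong to that chain. Thus $N[z]\subseteq N[y]\subseteq N[x]=N[z]$.
\end{proof}

\section{Weights of $\mathtt{N}$-classes in power graphs}

The following definition refers only to a graph and one of its star vertices.

\begin{definition}\label{def}
Let $e$ be a star vertex of a graph $\Gamma$. The \emph{cell} $C(x)$ and the \emph{weight} $w(x)$ of a vertex $x$ are given by $C(e)=\{e\}$, $w(e)=0$ and
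\[
C(x)=[x]_{\mathtt{N}}\setminus\{e\},\qquad w(x)=\gcd\bigl(2,|N[x]|\bigr)\cdot|C(x)|\qquad\text{for }x\neq e.
\]
The cells partition the vertex set, and both $N[x]$ and $w(x)$ depend only on the cell of $x$. For a cell $C$ and any $x\in C$, we put
\[
D(C)=\{u\in N[x]: w(u)\leq w(x)\}.
\]
\end{definition}

In the rest of this section, $\Gamma=\PG(G)$ and $e=1$. Note that $C(x)$ then contains all the generators of $\gen{x}$.

\begin{prop}\label{weights}
Two joined vertices in different cells have different orders, and the one of smaller order has strictly smaller weight.
\end{prop}

\begin{proof}
Call the vertices $x$ and $y$. They generate different subgroups, so we may assume that $\gen{x}<\gen{y}$, and we must show that $w(x)<w(y)$. This is clear if $x=1$. Let then $x\neq 1$, so that $x$ and $y$ are not twins.

Every $z\in C(x)$ is joined to $y$, and Lemma \ref{convex} excludes $\gen{y}\leq\gen{z}$. Hence $\gen{z}<\gen{y}$. The elements of $C(x)$ are pairwise joined, so their distinct orders form a chain
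\[
d_1\mid d_2\mid\dots\mid d_k
\]
of proper divisors of $n=o(y)$. Since $C(x)\subseteq\gen{y}$, at most $\phi(d_i)$ of its elements have order $d_i$. By Lemma \ref{parity}, every $d_i$ has the parity of $|N[x]|$. Lemma \ref{phi} now gives
\[
w(x)\leq\sum_{i=1}^k\gcd(2,d_i)\,\phi(d_i)=\sum_{i=1}^k\phi(2d_i)
\leq\Bigl(\frac1{2^k}+\dots+\frac14+\frac12\Bigr)\phi(2n)<\phi(2n).
\]
On the other hand, $C(y)$ contains the $\phi(n)$ generators of $\gen{y}$. By the same two lemmas, $w(y)\geq\gcd(2,n)\,\phi(n)=\phi(2n)$.
\end{proof}

Let $L_n$ be the list of the numbers $n/\gcd(n,k)$, for $1\leq k\leq n$, arranged in non-increasing order. It lists the orders of the elements of a cyclic group of order $n$. For example, $L_6=(6,6,3,3,2,1)$.

\begin{prop}\label{orders}
Let $C$ be a cell and $n=|D(C)|$. The orders of the elements of $C$, counted with multiplicity, are the first $|C|$ terms of $L_n$.
\end{prop}

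\begin{proof}
Choose $y\in C$ of maximum order. For $u\in N[y]$, the conditions $w(u)\leq w(y)$ and $o(u)\leq o(y)$ are equivalent: both hold if $u\in C$, and otherwise Proposition \ref{weights} applies. By \eqref{down}, $D(C)=\gen{y}$. So $L_n$ lists the orders of the elements of $D(C)$, and this set contains $C$.

If $u\in D(C)\setminus C$ and $x\in C$, then $u$ is joined to $x$ and $w(u)\leq w(x)$. Hence $o(u)<o(x)$, by Proposition \ref{weights}. The elements of $C$ therefore account for the first $|C|$ terms of the list.
\end{proof}

\section{The reconstruction of the directed power graph}

\subsection{The Main Theorem}

\begin{proof}[Proof of the Main Theorem]
Let $\Gamma=(V,E)$ be a power graph. Choose any star vertex $e$, and form the cells and the sets $D(C)$ of Definition \ref{def}. For each cell $C$, distribute the first $|C|$ terms of $L_{|D(C)|}$ among the vertices of $C$, one to each, in any way. Write $\ell(x)$ for the number given to $x$, and define
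\[
\vec\Gamma=(V,A),\qquad A=\{(x,y): \{x,y\}\in E\text{ and }\ell(y)\leq\ell(x)\}.
\]
No group has been used in this construction.

Now let $G$ be any group with $\Gamma=\PG(G)$. Both $e$ and the identity of $G$ are star vertices. If they differ, the transposition exchanging them is an automorphism of $\Gamma$, by Lemma \ref{aut}. Transporting the multiplication along it gives a group isomorphic to $G$, with power graph $\Gamma$ and identity $e$. So we may assume that $e=1$.

By Proposition \ref{orders}, the functions $\ell$ and $o$ take the same values, with the same multiplicities, on each cell. Hence there is a permutation $\psi$ of $V$ that preserves every cell and satisfies $o(\psi(x))=\ell(x)$ for all $x$. By Lemma \ref{aut}, $\psi$ is an automorphism of $\Gamma$. Therefore
\[
(x,y)\in A\iff \{\psi(x),\psi(y)\}\in E\ \text{ and }\ o(\psi(y))\leq o(\psi(x)).
\]
By \eqref{down}, the right-hand side says that $(\psi(x),\psi(y))$ is an arc of $\DPG(G)$. Thus $\psi$ is an isomorphism from $\vec\Gamma$ to $\DPG(G)$.
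\end{proof}

\begin{corollary}[{\cite[Theorem 2]{Cam10}}]\label{cameron}
For finite groups $G$ and $H$, if $\PG(G)\cong\PG(H)$, then $\DPG(G)\cong\DPG(H)$.
\end{corollary}

\begin{proof}
After renaming the elements of $H$, the two power graphs are the same graph $\Gamma$. Both directed power graphs are then isomorphic to $\vec\Gamma$.
\end{proof}

\begin{remark}
The only property of $G$ that we used is that each element generates a finite cyclic group, all these groups having the same identity. So the Main Theorem and Corollary \ref{cameron} hold, with the same proofs, for finite power-associative loops, that is, finite loops in which each element generates a group. Britten \cite{Br} obtained the corollary for Moufang loops by adapting Cameron's argument.
\end{remark}

\subsection{Examples of reconstruction}

The table shows the procedure on three power graphs, where $D_{2n}$ is dihedral of order $2n$ and $C_6$ is cyclic of order $6$. In each row, $x$ is a vertex of the cell $C$. The cell $\{e\}$ always receives the label $1$ and is omitted.
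\[
\begin{array}{c|c|c|c|c|c|l}
\Gamma&\text{number of cells}&|C|&|N[x]|&w(x)&|D(C)|&\text{labels in }C\\ \hline
\PG(D_{30})&1&8&15&8&15&15\text{ (eight times)}\\
&1&4&13&4&5&5,5,5,5\\
&1&2&11&2&3&3,3\\
&15&1&2&2&2&2\\ \hline
\PG(D_{18})&1&8&9&8&9&9\text{ (six times)},3,3\\
&9&1&2&2&2&2\\ \hline
\PG(C_6)&1&2&6&4&6&6,6\\
&1&2&5&2&3&3,3\\
&1&1&4&2&2&2
\end{array}
\]

The two cells of size $8$ are the critical classes used as examples in \cite{BP}. The first is plain and the second is compound. Here the same rule handles both, and they differ only in the value of $|D(C)|$.

The graph $\PG(C_6)$ has three star vertices, any of which can serve as $e$. Its two cells of size $2$ are joined, and the parity factor in the weight decides the direction between them.

\appendix
\section{The algorithm for the reconstruction}

The input is a power graph $\Gamma=(V,E)$.
\begin{enumerate}
\item Choose a star vertex $e$, and divide the other vertices into cells according to their closed neighbourhoods in $\Gamma$.
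\item Set $w(e)=0$. For $x\neq e$, let $w(x)$ be the size of the cell of $x$, doubled if $x$ has odd degree.
\item For each cell $C\neq\{e\}$, pick $x\in C$ and count the vertices $u\in N[x]$ with $w(u)\leq w(x)$. If there are $n$ of them, label the vertices of $C$ with the first $|C|$ terms of $L_n$. Label $e$ with $1$.
\item Direct each edge from its larger label to its smaller label, and in both directions if the labels are equal.
\end{enumerate}
A direct implementation takes $O(|V|^3)$ steps, the dominant cost being the comparison of neighbourhoods in step 1.

\begin{thebibliography}{9}

\bibitem{Br} R. Britten, Power graphs of Moufang loops, arXiv:2204.07165 (2022).

\bibitem{BP} D. Bubboloni and N. Pinzauti, Critical classes of power graphs and reconstruction of directed power graphs, \emph{J. Group Theory} 28 (2025), 713--739; arXiv:2211.14778.

\bibitem{Cam10} P. J. Cameron, The power graph of a finite group, II, \emph{J. Group Theory} 13 (2010), 779--783.

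\bibitem{Cam22} P. J. Cameron, Graphs defined on groups, \emph{Int. J. Group Theory} 11 (2022); arXiv:2102.11177.

\bibitem{CGS} I. Chakrabarty, S. Ghosh and M. K. Sen, Undirected power graphs of semigroups, \emph{Semigroup Forum} 78 (2009), 410--426.

\bibitem{DGK} B. Das, J. Ghosh and A. Kumar, The isomorphism problem of power graphs and a question of Cameron, in \emph{FSTTCS 2024}, LIPIcs 323, Article 20; arXiv:2305.18936.

\bibitem{FMW} M. Feng, X. Ma and K. Wang, The full automorphism group of the power (di)graph of a finite group, \emph{European J. Combin.} 52 (2016), 197--206; arXiv:1406.2788.

\bibitem{KQ} A. V. Kelarev and S. J. Quinn, A combinatorial property and power graphs of groups, \emph{Contributions to General Algebra} 12 (2000), 229--235.

\bibitem{Z} S. Zahirovi\'c, The power graph of a torsion-free group determines the directed power graph, arXiv:2006.01984 (2020).

\end{thebibliography}

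\end{document}
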